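\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[breaklinks]{hyperref}

\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\conj}{\mathbin{\&}}
\newcommand{\before}[1]{{\lhd} #1}
\newcommand{\beforeeq}[1]{{\trianglelefteqslant} #1}
\newcommand{\ER}{\overrightarrow{E}}
\newcommand{\EL}{\overleftarrow{E}}
\newcommand{\FR}{\overrightarrow{F}}
\newcommand{\FL}{\overleftarrow{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy

\title{A short proof of the hardest language theorem\\ for grammars with context operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mrykhin and Okhotin
(``The hardest language for grammars with context operators'', arXiv:2012.03596)
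showed that one fixed language over six symbols,
described by a grammar with left contexts,
has all languages of this family among its inverse homomorphic images,
up to the empty string.
Their argument passes through the strong binary normal form
and then through the even-odd normal form.
This paper gives a proof from the definitions that uses neither.
Membership in a language is expressed by a single monotone recurrence,
and the homomorphism writes the table of this recurrence between the input symbols,
where it is evaluated by a grammar with 8 nonterminal symbols and 22 rules.
\end{abstract}

\section{Introduction}

In a \emph{grammar with left contexts},
a model due to Barash and Okhotin~\cite{Contexts},
a rule may impose conditions on the text that precedes a substring.
For example, the rule
\begin{equation*}
	A \to BC \conj \before{D}
\end{equation*}
assigns the property $A$ to a substring of the form $BC$,
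provided that the whole prefix before it has the property $D$.
Without context operators, the model reduces to \emph{conjunctive grammars}~\cite{Conjunctive},
and without conjunction as well, to ordinary (context-free) grammars.

A member $L_0$ of a language family is called \emph{hardest}
if every language in the family equals $h^{-1}(L_0)$ for some homomorphism $h$,
up to the empty string.
Greibach~\cite{Greibach} found such a language for ordinary grammars,
and Okhotin~\cite{ConjunctiveHardest} did so for conjunctive grammars.
There is none for deterministic languages~\cite{GreibachJump}
or for linear languages~\cite{BoassonNivat}.
For grammars with left contexts,
a hardest language was constructed by Mrykhin and Okhotin~\cite[Thm.~2]{MO},
and theirs appears to be the only proof in the literature.

These three constructions store each concatenation used in the grammar
in the image of a terminal symbol occurring in it.
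They therefore need a normal form that supplies such a symbol.
For conjunctive grammars, this is the odd normal form
of Okhotin and Reitwie{\ss}ner~\cite{Odd}, with conjuncts $BaC$.
With contexts, obtaining it is the larger part of the work.
Mrykhin and Okhotin start from the strong binary normal form~\cite{Improved},
itself a substantial theorem,
and apply three further transformations to reach their \emph{even-odd normal form},
with a sextuple exponential bound on its size.
Their hardest grammar has 14 nonterminal symbols and 35 rules,
and is verified by a lemma with seven assertions.

The purpose of this paper is to prove the same theorem in a simpler way.
The main observation is that concatenations need not be attached to terminal symbols.
If a copy of the encoded grammar is placed \emph{between} every two input symbols,
then every partition of a substring into two non-empty parts
finds a copy at its cutting point.
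Contexts can be tested at the same point.
Accordingly, Section~\ref{section_recurrence} expresses an arbitrary grammar
by a recurrence of the Cocke--Kasami--Younger type,
which looks at the two parts of a substring and at the prefix ending at the cut.
Section~\ref{section_hardest} evaluates every such recurrence by one grammar,
with 8 nonterminal symbols, 22 rules and a single occurrence of a context operator.
No earlier theorem is used.

Several ideas are inherited.
The unary references $a^k$ matched to markers $b^k$,
their left and right lists,
and the two mirror pairs of nonterminal symbols that process them
come from Okhotin~\cite{ConjunctiveHardest}.
Marking a context test by a symbol $e$
is due to Mrykhin and Okhotin~\cite{MO}, whose notation is retained.
Making assumptions about contexts at both ends of a substring, to be verified later,
is how extended contexts are eliminated in~\cite[Lemma~4]{MO}; see also~\cite{Improved}.
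The dependence of nullable symbols on contexts
was studied by Barash and Okhotin~\cite{Contexts}.

\section{Grammars with one-sided context operators}\label{section_grammars}

The definition is recalled here in terms of positions.
A string $w=w_1 \ldots w_n$, with $w_i \in \Sigma$, has positions $0, \ldots, n$,
and a pair $(i,j)$, with $i \leqslant j$, denotes its substring $w_{i+1} \ldots w_j$.
Throughout the paper, a \emph{substring} means a particular occurrence.

\begin{definition}[Barash and Okhotin~\cite{Contexts}]
A grammar with left contexts $G=(\Sigma, N, R, S)$
has an alphabet $\Sigma$, a finite set of nonterminal symbols $N$,
an initial symbol $S \in N$, and a finite set $R$ of rules
\begin{equation*}
	A \to \varphi_1 \conj \ldots \conj \varphi_m \qquad (A \in N).
\end{equation*}
Each conjunct $\varphi_p$ is $\alpha$, $\before{\alpha}$ or $\beforeeq{\alpha}$,
for some $\alpha \in (\Sigma \cup N)^*$,
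and at least one conjunct is of the first kind.

For an input string $w=w_1 \ldots w_n$,
propositions $X(i,j)$, with $X \in \Sigma \cup N$,
are derived from the axioms $w_j(j-1,j)$.
A substring $(i,j)$ \emph{matches} $X_1 \ldots X_r$
once $X_1(p_0,p_1), \ldots, X_r(p_{r-1},p_r)$ have been derived
for some $i=p_0 \leqslant \ldots \leqslant p_r=j$;
for $r=0$, this means that $i=j$.
The above rule derives $A(i,j)$ if,
for each of its conjuncts $\alpha$, $\before{\alpha}$ or $\beforeeq{\alpha}$,
the substring $(i,j)$, $(0,i)$ or $(0,j)$, respectively, matches $\alpha$.
The language $L(G)$ consists of all $w$ for which $S(0,n)$ has a finite derivation.
\end{definition}

The only preparation of the grammar is to split long rules into short ones.
Empty strings and circular dependencies are left in place.

\begin{lemma}\label{short_rules_lemma}
Every grammar with left contexts can be transformed,
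with a linear increase in size,
to an equivalent grammar with all rules of the form
\begin{equation}\label{short_rules}
	A \to s, \qquad A \to BC, \qquad A \to B \conj C, \qquad
	A \to \epsilon, \qquad A \to \epsilon \conj \before{B},
\end{equation}
where $s \in \Sigma$ and $A,B,C$ are nonterminal symbols.
\end{lemma}
\begin{proof}
Add a symbol $I$ that describes all substrings,
with the rules $I \to \epsilon$ and $I \to sI$ for $s \in \Sigma$.
For each $\alpha$ under a context operator,
add a symbol $H_\alpha$ with the rule $H_\alpha \to \epsilon \conj \before{\alpha}$.
Then $(i,j)$ matches $H_\alpha I$ exactly when $(0,i)$ matches $\alpha$,
and it matches $I H_\alpha$ exactly when $(0,j)$ matches $\alpha$.
So, in the original rules, replace $\before{\alpha}$ with $H_\alpha I$
and $\beforeeq{\alpha}$ with $I H_\alpha$.
Finally, name all subexpressions by new nonterminal symbols,
and write any rule $A \to B$ as $A \to B \conj B$.
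\end{proof}

\section{A recurrence for grammars with contexts}\label{section_recurrence}

A function on sets is \emph{monotone} if it preserves inclusion in each argument.
A family $\mathcal{F} \subseteq 2^K$ is \emph{upward closed}
if $U \in \mathcal{F}$ and $U \subseteq V \subseteq K$ imply $V \in \mathcal{F}$.

\begin{theorem}\label{recurrence_theorem}
For every grammar with left contexts $G$ over $\Sigma$,
there are a finite set $K \supseteq \Sigma$,
a monotone function $f \colon 2^K \times 2^K \times 2^K \to 2^K$
and an upward closed family $\mathcal{F} \subseteq 2^K$
with the following property.
For a non-empty string $w=w_1 \ldots w_n$, let
\begin{equation}\label{recurrence}
	T_{j-1,j}=\{w_j\},
	\qquad
	T_{i,j}=\bigcup_{i<\ell<j} f(T_{0,\ell}, T_{i,\ell}, T_{\ell,j})
	\quad (j-i \geqslant 2).
\end{equation}
Then $w \in L(G)$ if and only if $T_{0,n} \in \mathcal{F}$.
\end{theorem}

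The equations~\eqref{recurrence} determine the sets $T_{i,j}$ uniquely,
in the order of increasing $j$ and, for each $j$, of increasing $j-i$.

Let $G=(\Sigma,N,R,S)$ have rules of the form~\eqref{short_rules},
and consider any input $w=w_1 \ldots w_n$ with $n \geqslant 1$.
Contexts are tested only on empty substrings,
and thus act only through the sets
\begin{equation*}
	Z_\ell=\set{A \in N}{A(\ell,\ell) \text{ is derivable}}.
\end{equation*}
The set $Z_0$ does not depend on $w$.
The plan is to describe a substring using the true sets $Z_\ell$ at its inner positions,
while leaving the sets at its two ends as parameters.

For $i<j$ and $X,Y \subseteq N$, take the following hypotheses:
$B(i,i)$ for $B \in X$;
$B(j,j)$ for $B \in Y$;
and $B(\ell,\ell)$ for $i<\ell<j$ and $B \in Z_\ell$.
Let $M_{i,j}(X,Y)$ be the set of all $A \in N$
for which $A(i,j)$ follows from these hypotheses and the axioms
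\emph{by applying rules to non-empty substrings only}.
This set is monotone in $X$ and $Y$.
Such a derivation uses only the first three kinds of rules in~\eqref{short_rules},
so it stays between positions $i$ and $j$.

An ordinary derivation tree of $A(i,j)$ can be \emph{pruned} to one of this kind:
descend from the root, and treat every proposition about an empty substring as a leaf.
Conversely, derivable hypotheses have only derivable consequences.
Hence,
\begin{equation}\label{true_hypotheses}
	M_{i,j}(Z_i,Z_j)=\set{A \in N}{A(i,j) \text{ is derivable}}.
\end{equation}

Now let $K=\Sigma \cup (2^N \times N \times N \times 2^N)$.
Define $T_{j-1,j}=\{w_j\}$ and, for $j-i \geqslant 2$,
\begin{equation}\label{T_definition}
	T_{i,j}=\bigcup_{i<\ell<j}
	\set{(X,B,C,Y)}{B \in M_{i,\ell}(X,Z_\ell), \; C \in M_{\ell,j}(Z_\ell,Y)}.
\end{equation}
To show that these sets obey a recurrence~\eqref{recurrence},
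it suffices to recover the sets $M$ and $Z$ from them.
The next two lemmas do this.

\begin{lemma}\label{M_lemma}
There is a monotone function $g$, independent of $w$,
with $M_{i,j}(X,Y)=g(X,T_{i,j},Y)$ for all $i<j$ and $X,Y \subseteq N$.
\end{lemma}
\begin{proof}
For $U \subseteq K$, let $g(X,U,Y)$ be the least set $M \subseteq N$
that contains $A$ whenever there is a rule
\begin{itemize}
\item	$A \to s$, with $s \in U$; or
\item	$A \to B \conj C$, with $B,C \in M$; or
\item	$A \to BC$, with $(B,C) \in (X \times M) \cup (M \times Y)$; or
\item	$A \to BC$, with $(X',B,C,Y') \in U$ for some $X' \subseteq X$ and $Y' \subseteq Y$.
\end{itemize}
These conditions are monotone in $M$, $X$, $U$ and $Y$,
so the least set exists and $g$ is monotone.
For $U=T_{i,j}$, they list exactly the ways of deriving $A(i,j)$ from the hypotheses.
Indeed, the third condition covers the concatenations that split $(i,j)$ at $i$ or at $j$.
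By~\eqref{T_definition}, the fourth covers those that split it at an inner position;
allowing subsets $X'$ and $Y'$ adds nothing,
because $M_{i,\ell}$ and $M_{\ell,j}$ are monotone.
\end{proof}

\begin{lemma}\label{Z_lemma}
There is a monotone function $z$, independent of $w$,
with $Z_j=z(T_{0,j})$ for all $j \geqslant 1$.
\end{lemma}
\begin{proof}
For $U \subseteq K$, let $z(U)$ be the least set $Y \subseteq N$
that contains $A$ whenever there is a rule
\begin{itemize}
\item	$A \to \epsilon$; or
\item	$A \to BC$ or $A \to B \conj C$, with $B,C \in Y$; or
\item	$A \to \epsilon \conj \before{B}$, with $B \in g(Z_0,U,Y)$.
\end{itemize}
Since $g$ is monotone, this set exists and $z$ is monotone.
For $U=T_{0,j}$, the last condition reads $B \in M_{0,j}(Z_0,Y)$.
By~\eqref{true_hypotheses}, the set $Z_j$ is closed under all three conditions,
and therefore contains $Y=z(T_{0,j})$.

Conversely, let $A \in Z_j$.
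It is proved that $A \in Y$, by induction on the size of a derivation tree of $A(j,j)$.
By the induction hypothesis, every proposition $C(j,j)$ below the root has $C \in Y$.
This settles all cases except a root rule $A \to \epsilon \conj \before{B}$.
In that case, prune the subtree deriving $B(0,j)$.
Its leaves $C(\ell,\ell)$ have $C \in Z_\ell$ if $\ell<j$, and $C \in Y$ if $\ell=j$.
Thus $B \in M_{0,j}(Z_0,Y)$, and so $A \in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recurrence_theorem}]
Define
\begin{align*}
	f(U,V,W) &= \set{(X,B,C,Y)}{B \in g(X,V,z(U)), \; C \in g(z(U),W,Y)}, \\
	\mathcal{F} &= \set{U \subseteq K}{S \in g(Z_0,U,z(U))}.
\end{align*}
As $g$ and $z$ are monotone, $f$ is monotone and $\mathcal{F}$ is upward closed.
Lemmas~\ref{M_lemma} and~\ref{Z_lemma} turn~\eqref{T_definition} into~\eqref{recurrence}.
They also show that $T_{0,n} \in \mathcal{F}$ means $S \in M_{0,n}(Z_0,Z_n)$,
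which is equivalent to $w \in L(G)$ by~\eqref{true_hypotheses}.
\end{proof}

\section{Hardest language with left contexts}\label{section_hardest}

\begin{theorem}[Mrykhin and Okhotin~\cite{MO}]\label{hardest_theorem}
There is a grammar with left contexts $G_0$ over $\Sigma_0=\{a,b,c,d,e,\#\}$
whose language $L_0$ has the following property.
For every alphabet $\Sigma$
and every $L \subseteq \Sigma^*$ described by a grammar with left contexts,
some homomorphism $h \colon \Sigma^* \to \Sigma_0^*$ satisfies
$L=h^{-1}(L_0)$ if $\epsilon \notin L$,
and $L=h^{-1}(L_0 \cup \{\epsilon\})$ if $\epsilon \in L$.
\end{theorem}

Take $K$, $f$ and $\mathcal{F}$ given by Theorem~\ref{recurrence_theorem} for $L$,
and identify the elements of $K$, including the symbols of $\Sigma$,
with the numbers $1, \ldots, |K|$.
A set $U=\{k_1 < \ldots < k_r\} \subseteq K$ is written as either of two mirror lists,
both empty if $U=\emptyset$:
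\begin{equation*}
	\rho(U)=a^{k_1}c \ldots a^{k_r}c,
	\qquad
	\lambda(U)=ca^{k_r} \ldots ca^{k_1}.
\end{equation*}
The \emph{table} $t$ is the concatenation, in any order, of the following strings:
\begin{itemize}
\item	a \emph{start block} $e\,\rho(U)\,d$ for each $U \in \mathcal{F}$;
\item	an \emph{entry} $d\,\lambda(U)\,e\,\lambda(V)\,b^k\,\rho(W)\,d$
	for all $U,V,W \subseteq K$ and $k \in f(U,V,W)$.
\end{itemize}
The table contains no symbol $\#$.
The homomorphism is
\begin{equation*}
	h(s)=t\,\#\,b^s\,\# \qquad (s \in \Sigma).
\end{equation*}

The grammar $G_0$ has the initial symbol $S_0$ and the following rules.
\begin{align*}
	S_0 &\to Ce\ER \\
	\ER &\to \FR\ER \conj Ac\ER \ \mid\ dD\# \ \mid\ \# \\
	\EL &\to \EL\FL \conj \EL cA \ \mid\ \#Dd \ \mid\ \#
		\ \mid\ \#De \conj \beforeeq{C\EL e} \\
	\FR &\to a\FR b \ \mid\ cC\EL \\
	\FL &\to b\FL a \ \mid\ \ER Cc \\
	A &\to aA \ \mid\ a \\
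	C &\to aC \ \mid\ bC \ \mid\ cC \ \mid\ dC \ \mid\ eC \ \mid\ \epsilon \\
	D &\to C\#D \ \mid\ C
\end{align*}
In any context, $A$ describes $a^+$,
$C$ describes the strings without $\#$,
and $D$ describes all strings.
Two more facts follow from the rules by an immediate induction on derivations,
using the conjuncts $Ac\ER$ and $\EL cA$.
\begin{itemize}
\item[(R)]	A substring matching $\ER$ ends with $\#$.
		It either equals $\#$ or begins with $a$ or $d$.
\item[(L)]	A substring matching $\EL$ begins with $\#$.
		It either equals $\#$ or ends with $a$, $d$ or $e$.
\end{itemize}

For a substring $u$ of an input to $G_0$, define its \emph{value} as
\begin{equation*}
	\tau(u)=\set{k \geqslant 1}{u \text{ matches } \EL\, b^k\, \ER}.
\end{equation*}
The role of $\ER$ and $\EL$ is to check that a list is contained in this value.

\begin{lemma}\label{list_lemma}
Let $u$ begin and end with $\#$, let $y$ contain no $\#$, and let $U \subseteq K$.
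In any input string,
\begin{enumerate}
\item\label{list_right}
	a substring $\rho(U)\,d\,y\,u$ matches $\ER$ if and only if $U \subseteq \tau(u)$;
\item\label{list_left}
	a substring $u\,y\,d\,\lambda(U)$ matches $\EL$ if and only if $U \subseteq \tau(u)$;
\item\label{list_context}
	a substring $u\,y\,e\,\lambda(U)$ matches $\EL$ if and only if $U \subseteq \tau(u)$
	and the prefix of the input preceding the displayed $e$ matches $C\EL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a substring $a^k c\,x\,u$, where $k \geqslant 1$ and $x$ contains no $\#$.
Among the rules for $\ER$, only the first can apply to it.
The conjunct $Ac\ER$ says that $xu$ matches $\ER$.
The conjunct $\FR\ER$ says that the substring matches $a^r cC\EL b^r \ER$ for some $r$.
Here $r$ must be $k$, and, by~(L), $C$ must cover exactly $x$.
So this conjunct says that $k \in \tau(u)$.
This proves the first of the following equivalences,
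and the mirror argument, using~(R), proves the second.
\begin{align*}
	a^k c\,x\,u \text{ matches } \ER
		&\iff k \in \tau(u) \text{ and } xu \text{ matches } \ER, \\
	u\,x\,c a^k \text{ matches } \EL
		&\iff k \in \tau(u) \text{ and } ux \text{ matches } \EL.
\end{align*}
Use them to remove the elements of the list one at a time.
What remains is $dyu$, $uyd$ or $uye$.
The first matches $\ER$ by the rule $\ER \to dD\#$,
and the second matches $\EL$ by the rule $\EL \to \#Dd$.
The third can match $\EL$ only by the rule $\EL \to \#De \conj \beforeeq{C\EL e}$,
which applies exactly under the stated condition on the prefix.
\end{proof}

Now let the input be $h(w)$, with $w=w_1 \ldots w_n$ and $n \geqslant 1$.
For $0 \leqslant i<j \leqslant n$, let $u_{i,j}$ be the substring $h(w_{i+1} \ldots w_j)$
with its first copy of $t$ omitted.
It begins and ends with $\#$, and
\begin{equation*}
	h(w)=t\,u_{0,n},
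	\qquad
	u_{j-1,j}=\#\,b^{w_j}\,\#,
	\qquad
	u_{i,j}=u_{i,\ell}\,t\,u_{\ell,j} \quad (i<\ell<j).
\end{equation*}

\begin{lemma}\label{value_lemma}
For all $0 \leqslant i<j \leqslant n$, it holds that $\tau(u_{i,j})=T_{i,j}$.
\end{lemma}
\begin{proof}
It suffices to show that the sets $\tau(u_{i,j})$ satisfy the equations~\eqref{recurrence}.
By~(L) and~(R), in any match of $u_{i,j}$ with $\EL b^k \ER$,
the factor $b^k$ is a maximal run of symbols $b$,
and if this run stands between two symbols $\#$, then $u_{i,j}=\# b^k \#$.
Since $\#$ matches both $\EL$ and $\ER$,
it follows that $\tau(u_{j-1,j})=\{w_j\}$.

Let $j-i \geqslant 2$.
Then the run $b^k$ must belong to an entry in one of the copies of the table.
Choose any $\ell$ with $i<\ell<j$, and any entry in the copy between $u_{i,\ell}$ and $u_{\ell,j}$.
Denoting the rest of that copy by $y$ and $y'$, the match to be tested is
\begin{equation*}
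	u_{i,j}=
	\underbrace{u_{i,\ell}\;y\;d\,\lambda(U)\,e\,\lambda(V)}_{\EL}
	\;b^k\;
	\underbrace{\rho(W)\,d\;y'\;u_{\ell,j}}_{\ER}.
\end{equation*}
By Lemma~\ref{list_lemma}(\ref{list_right}),
the right part matches $\ER$ if and only if $W \subseteq \tau(u_{\ell,j})$.
By Lemma~\ref{list_lemma}(\ref{list_context}),
the left part matches $\EL$ if and only if $V \subseteq \tau(u_{i,\ell})$
and the prefix $t\,u_{0,\ell}\,y\,d\,\lambda(U)$ of $h(w)$ matches $C\EL$.
In this prefix, $C$ must cover exactly the initial $t$, by~(L).
By Lemma~\ref{list_lemma}(\ref{list_left}),
the condition on the prefix is therefore $U \subseteq \tau(u_{0,\ell})$.

Altogether, $k \in \tau(u_{i,j})$ if and only if $k \in f(U,V,W)$
for some $\ell$ with $i<\ell<j$ and some
$U \subseteq \tau(u_{0,\ell})$, $V \subseteq \tau(u_{i,\ell})$, $W \subseteq \tau(u_{\ell,j})$.
As $f$ is monotone, this is the required equation
\begin{equation*}
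	\tau(u_{i,j})=\bigcup_{i<\ell<j}
	f\big(\tau(u_{0,\ell}), \tau(u_{i,\ell}), \tau(u_{\ell,j})\big).
	\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hardest_theorem}]
Let $|w|=n \geqslant 1$.
The string $h(w)=t\,u_{0,n}$ is in $L_0$
if and only if the suffix following some symbol $e$ in the first copy of $t$ matches $\ER$.
In an entry, $e$ is followed by $b$ or $c$, so such an $e$ is ruled out by~(R).
For the $e$ in a start block $e\,\rho(U)\,d$,
the suffix matches $\ER$ if and only if $U \subseteq T_{0,n}$,
by Lemmas~\ref{list_lemma}(\ref{list_right}) and~\ref{value_lemma}.
Since $\mathcal{F}$ is upward closed, Theorem~\ref{recurrence_theorem} gives
\begin{equation*}
	h(w) \in L_0 \iff T_{0,n} \in \mathcal{F} \iff w \in L.
\end{equation*}
Finally, $\epsilon \notin L_0$, and only the empty string has the empty image.
Hence $h^{-1}(L_0)=L \setminus \{\epsilon\}$
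and $h^{-1}(L_0 \cup \{\epsilon\})=L \cup \{\epsilon\}$.
\end{proof}

\section{Conclusion}

The construction is effective, since $Z_0$, $g$ and $z$ are least fixed points over finite sets.
The set $K$ is of exponential size, and $|t|=2^{O(|K|)}$,
so the images of symbols are at most double exponential in the size of the original grammar.
It is natural to ask how much shorter they can be made.

The argument also yields Okhotin's~\cite{ConjunctiveHardest} theorem
that conjunctive grammars have a hardest language, without the odd normal form.
If $G$ has no context operators, then $z$ is constant and $f$ ignores its first argument,
so the conjunct $\beforeeq{C\EL e}$ can be deleted from $G_0$.

Mrykhin and Okhotin~\cite{MO} asked for a hardest language
for grammars with two-sided contexts~\cite{TwoSided}.
That case is not treated here.
There, the set $Z_\ell$ depends on the suffix as well as on the prefix,
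and an analogue of the recurrence~\eqref{recurrence} would be circular.

\begin{thebibliography}{99}

\bibitem{Contexts} M. Barash, A. Okhotin,
	``An extension of context-free grammars with one-sided context specifications'',
	\emph{Information and Computation}, 237 (2014), 268--293.

\bibitem{TwoSided} M. Barash, A. Okhotin,
	``Two-sided context specifications in formal grammars'',
	\emph{Theoretical Computer Science}, 591 (2015), 134--153.

\bibitem{BoassonNivat} L. Boasson, M. Nivat,
	``Le cylindre des langages lin\'eaires'',
	\emph{Mathematical Systems Theory}, 11 (1977), 147--155.

\bibitem{Greibach} S. A. Greibach,
	``The hardest context-free language'',
	\emph{SIAM Journal on Computing}, 2:4 (1973), 304--310.

\bibitem{GreibachJump} S. A. Greibach,
	``Jump PDA's and hierarchies of deterministic context-free languages'',
	\emph{SIAM Journal on Computing}, 3:2 (1974), 111--127.

\bibitem{MO} M. Mrykhin, A. Okhotin,
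	``The hardest language for grammars with context operators'',
	\emph{Theoretical Computer Science}, 958 (2023), 113829.
	Statement numbers and comparisons refer to
	\href{https://arxiv.org/abs/2012.03596}{arXiv:2012.03596}.

\bibitem{Conjunctive} A. Okhotin,
	``Conjunctive grammars'',
	\emph{Journal of Automata, Languages and Combinatorics}, 6:4 (2001), 519--535.

\bibitem{Improved} A. Okhotin,
	``Improved normal form for grammars with one-sided contexts'',
	\emph{Theoretical Computer Science}, 588 (2015), 52--72.

\bibitem{ConjunctiveHardest} A. Okhotin,
	``Hardest languages for conjunctive and Boolean grammars'',
	\emph{Information and Computation}, 266 (2019), 1--18.

\bibitem{Odd} A. Okhotin, C. Reitwie{\ss}ner,
	``Conjunctive grammars with restricted disjunction'',
	\emph{Theoretical Computer Science}, 411:26--28 (2010), 2559--2571.

\end{thebibliography}
\end{document}
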